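\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{IA}{Theorem \ref{main}}
\newtheorem*{IB}{Theorem \ref{unique}}
\newtheorem*{IC}{Theorem \ref{dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Br}{\mathsf{B}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ger}{\mathcal{G}er}

\begin{document}

\title{The exact range of Sullivan minimal models of operad algebras}
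\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the operads in cochain complexes whose connected algebras have Sullivan minimal models. In the setting of Cirici and Roig, the answer is that the cohomology of the operad must be tame. Our criterion makes no assumption in arity zero, finds the exact condition in arity one, and holds over any field as long as the symmetric group actions are flat. It applies, for instance, to the mod $p$ chains on the little disks. We also give the exact condition for uniqueness. Finally, for operads with zero differential in characteristic zero, we show that passing to the categorical notion of minimality enlarges the range only when the operad is T-nilpotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sullivan \cite{Su} builds the minimal model of a commutative cochain algebra by adjoining free generators in order of increasing degree. The procedure makes sense for algebras over any operad $P$ in cochain complexes over a field $\mk$, but it need not succeed. An operation of low degree, applied to a new generator, may create cohomology in a degree that has already been treated.

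Cirici and Roig \cite{CR} found a condition that prevents this. They work in characteristic zero, with $P(1)=\mk$, $P(0)\in\{0,\mk\}$ and $r\geq 0$, and call $P$ \textit{$r$-tame} if
\begin{equation}\label{tame}
P(n)^q=0\quad\text{whenever } n\geq 2 \text{ and } q\leq (1-n)(1+r).
\end{equation}
They prove that every $r$-connected algebra over an $r$-tame operad has a Sullivan $r$-minimal model, which is unique up to isomorphism \cite[Theorems 4.6 and 5.3]{CR}. Here a \textit{Sullivan $r$-minimal model} of $A$ is a quasi-isomorphism $\M\to A$, where $\M$ is obtained from $P(0)$ by successively adjoining free generators of non-decreasing degrees greater than $r$.

In this paper we replace these sufficient conditions by necessary and sufficient ones. Let $\mk$ be any field, let $r$ be any integer, and let $P(0)$ and $P(1)$ be arbitrary. We only ask that $P$ be \textit{flat}: each functor $P(n)\otimes_{\Sigma_n}-$ preserves quasi-isomorphisms. In characteristic zero every operad is flat. A $P$-algebra $A$ is \textit{$r$-connected} if the cone of its unit $\eta:P(0)\to A$ has no cohomology in degrees $\leq r$. In the setting of \cite{CR} this agrees with their definition. We call $P$ \textit{weakly $r$-tame} if:
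\begin{enumerate}
\item[(T1)] $H^iP(1)=0$ for $i<0$, and $H^0P(1)$ is a division ring.
\item[(T2)] $H^i(P(n)\otimes_{\Sigma_n}V^{\otimes n})=0$ for all $n\geq 2$, all $i\leq r+1$ and all graded vector spaces $V$ concentrated in degrees $>r$.
\end{enumerate}
In characteristic zero, (T2) just says that the cohomology operad $H^*P$ satisfies \eqref{tame}. Our main result is the following.

\begin{IA}
Let $P$ be a flat operad with $H^*P(1)\neq 0$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $P$ is weakly $r$-tame.
\item A $P$-algebra has a Sullivan $r$-minimal model if and only if it is $r$-connected.
\item $H^iP(1)=0$ for $i<0$, and every $r$-connected $P$-algebra has a Sullivan $r$-minimal model.
\end{enumerate}
\end{IA}

The case $H^*P(1)=0$ is degenerate, since all $P$-algebras are then acyclic. For the operads considered in \cite{CR}, the theorem reads: \textit{every $r$-connected $P$-algebra has a Sullivan $r$-minimal model if and only if $H^*P$ is $r$-tame}. For the singular chains on the little $n$-disks, over any field, the models exist exactly when $r\geq n-1$. Uniqueness depends only on the operations of arity one:

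\begin{IB}
Let $P$ be flat and weakly $r$-tame. The following are equivalent, and both hold if $H^0P(1)=\mk$.
\begin{enumerate}[\rm (a)]
\item Every non-zero class of $H^0P(1)$ contains an invertible cocycle.
\item For any two Sullivan $r$-minimal models $f:\M\to A$ and $f':\M'\to A$ there is an isomorphism $g:\M\to\M'$ with $f'g\simeq f$.
\end{enumerate}
\end{IB}

One may suspect that the necessity of tameness comes from the definition, which forbids generators of degree $\leq r$. To test this, call an algebra \textit{categorically minimal} if it is cofibrant and all its self-quasi-isomorphisms are isomorphisms (cf.\ \cite{Ro93,GNPR}). This notion mentions neither generators nor degrees. Borrowing a term of Bass \cite{Ba}, call $P$ \textit{T-nilpotent} if for every sequence $\mu_1,\mu_2,\dots$ of homogeneous operations of arity $\geq 2$, some composite $\mu_1\circ_1\mu_2\circ_1\cdots\circ_1\mu_l$ vanishes.

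\begin{IC}
Let $\mk$ have characteristic zero and let $P(1)=\mk$. Assume that $P$ has zero differential or is a minimal operad. Then every $r$-connected $P$-algebra has a categorically minimal model if and only if $P$ is $r$-tame or T-nilpotent. Every $P$-algebra has one if and only if $P$ is T-nilpotent.
\end{IC}

\begin{remarks}
We comment on related work and on the scope of these results.
\begin{enumerate}[(1)]
\item \textit{Earlier Sullivan minimal models.} The closest work is \cite{CR}, complemented for unitary operads in \cite{Ro18}. Our existence proof is Sullivan's induction, as theirs is. The difference is that their degree counts \cite[Lemmas 4.4 and 4.5]{CR} are replaced by a statement on relative cohomology. Their uniqueness proof shows that quasi-isomorphisms between minimal algebras are isomorphisms. This is false in our generality (Example \ref{nonrigid}), so we build the isomorphism and the homotopy together, using a cylinder of the kind found in \cite{BL,FHT}. Golub \cite{Go} meets the same distinction for diagrams of commutative algebras. Other results on commutative algebras include the relative models of Halperin \cite{Ha}, the cell structures on coconnective algebras of Lurie \cite{Lu} and the models of Brown and Lyle \cite{BrL}. We know of no earlier converse to the theorem of \cite{CR}.

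\item \textit{Differential graded modules.} If $P$ is concentrated in arity one, its algebras are the modules over $P(1)$. In this case the sufficiency of (T1) is essentially known. Keller and Nicol\'as \cite{KN} construct truncations of modules over any dg algebra with no negative cohomology and semisimple $H^0$, and give an example where this fails without semisimplicity. We get a division ring because Sullivan's cells are free, not merely projective.

\item \textit{Perfect rings.} The last assertion of Theorem \ref{dichotomy} is an operadic analogue of Bass's theorem on projective covers \cite{Ba}. The substitution $x_i\mapsto x_i-a_ix_{i+1}$ behind Lemma \ref{bass} and the use of K\"onig's lemma come from that theory. Splitting a minimal factor off a Sullivan algebra is also classical \cite{Su,FHT}.

\item \textit{Scope.} We only consider cohomological connectivity, and leave aside the chain algebras of \cite[Section 7]{CR}. We do not classify categorically minimal models for operads with arbitrary differential. Example \ref{nonrigid} shows that their existence is not invariant under quasi-isomorphisms of operads.
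\end{enumerate}
\end{remarks}

Section \ref{Sprelim} fixes notation, and Section \ref{Shomotopy} contains the little homotopy theory that we need. Minimal models are constructed in Section \ref{Sexist}, and the converse is proved in Section \ref{Snec}. Section \ref{Sunique} treats uniqueness and Section \ref{Scat} treats categorical minimality. We close with examples in Section \ref{Sex}.

\section{Preliminaries}\label{Sprelim}

Throughout, $P$ is a flat symmetric operad in unbounded cochain complexes over a field $\mk$. Our reference for operads is \cite{LV}. In positive characteristic, flatness holds if each $P(n)$ is a bounded above complex of projective $\mk[\Sigma_n]$-modules, and also if $P$ comes from a non-symmetric operad. We write
\[
R=P(1),\qquad D=H^0R.
\]
From now on, \textit{$r$-tame} refers to condition \eqref{tame} alone.

\subsection{Free algebras and extensions}
The free algebra on $V$ is $P\gen V=\bigoplus_{n\geq 0}P(n)\otimes_{\Sigma_n}V^{\otimes n}$. We call $n$ the \textit{length}, and write $F^n$ for the sum of the terms of length $\geq n$. We write $d_P$ for the differential induced by that of $P$.

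Let $B$ be an algebra whose underlying graded algebra is $P\gen W$. A \textit{Sullivan extension} of $B$ is the graded algebra $\M=B\gen V=P\gen{W\oplus V}$, with a differential extending that of $B$ and a well-ordered homogeneous basis $(v_\alpha)$ of $V$ such that
\[
dv_\alpha\in\M_\alpha:=B\gen{v_\beta:\beta<\alpha}.
\]
It is \textit{ordered} if the degrees $|v_\alpha|$ are non-decreasing. It is a \textit{KS-extension of degree $m$} if $V=V^m$ and $dV\subset B$. A \textit{Sullivan algebra} is a Sullivan extension of $P(0)$. It is \textit{Sullivan $r$-minimal} if it is ordered and its generators have degrees $>r$. The models that we construct use a countable sequence of KS-extensions in each degree, exactly as in \cite{CR}.

Replacing each $v_\alpha$ by $v_\alpha+y_\alpha$, with $y_\alpha\in\M_\alpha$ of the same degree, gives another system of free generators with the same subalgebras $\M_\alpha$.

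\subsection{Cones}
The cone of $f:B\to A$ is $C(f)^i=B^{i+1}\oplus A^i$, with $d(x,a)=(-dx,da-fx)$. If $B\subset B^+$ and $f^+:B^+\to A$ extends $f$, there is an exact sequence of left $D$-modules
\begin{equation}\label{les}
\cdots\to H^i(B^+/B)\xrightarrow{\ \partial\ }H^iC(f)\to H^iC(f^+)\to H^{i+1}(B^+/B)\to\cdots,
\end{equation}
where $\partial[u]=[(du,f^+u)]$. Here $B^+/B$ is the quotient complex.

\subsection{Square-zero algebras}
For a dg $R$-module $N$, let $A_N=P(0)\oplus N$ be the following $P$-algebra. It contains $P(0)$ as a subalgebra. An operation with exactly one argument in $N$ acts through the element of $R$ obtained by inserting the other arguments. An operation with two or more arguments in $N$ gives zero. The algebra $A_N$ is $r$-connected if and only if $H^{\leq r}N=0$.

\subsection{Shifting degrees}
The functor $A\mapsto A[r+1]$ identifies $P$-algebras with algebras over the operadic suspension $P\otimes\mathrm{End}_{\mk[r+1]}$. This operad is flat, and its operations of arity $n$ have their degrees raised by $(n-1)(r+1)$. Every notion that depends on $r$ becomes the same notion for $r=-1$.

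\textit{In all lemmas and in all proofs we therefore take $r=-1$.} So the generators of a minimal algebra have degrees $\geq 0$, and tameness says that operations of arity $\geq 2$ have degrees $\geq 1$.

\section{Basic homotopy theory of Sullivan algebras}\label{Shomotopy}

Let $\M=P\gen V$ be a Sullivan algebra, with basis indexed by ordinals. Define the \textit{multidegree} of a monomial in $v_{\alpha_1},\dots,v_{\alpha_n}$, where $\alpha_1\geq\dots\geq\alpha_n$, to be the ordinal $\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$. Then $\M$ is the direct sum of its multihomogeneous components. The differential $d_P$ preserves multidegrees, and $d-d_P$ strictly lowers them.

\begin{lemma}\label{filt}
Let $Y''\subset Y'$ be subcomplexes of $\M$ that are sums of multihomogeneous components, and let $Y=Y'/Y''$. If $H^i(Y,d_P)$ is zero, or finite-dimensional, then so is $H^i(Y,d)$.
\end{lemma}

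\begin{proof}
The multidegree gives a well-ordered exhaustive filtration of $(Y,d)$ with associated graded complex $(Y,d_P)$. Argue by transfinite induction, using the long exact sequence at successor steps and exactness of filtered colimits at limit steps.
\end{proof}

We call two morphisms \textit{homotopic}, and write $f\simeq g$, if they become equal when the quasi-isomorphisms of $P$-algebras are inverted. Homotopic morphisms agree in cohomology. In characteristic zero, and for a Sullivan source, this is the relation defined in \cite{CR} by means of $A[t,dt]$. Indeed, $A[t,dt]$ is a path object, and Sullivan algebras are cofibrant, in the model structure of \cite{Hi}.

\begin{lemma}\label{cyl}
Let $B$ be a Sullivan algebra, $E$ an acyclic complex, and $B\gen E$ the coproduct of $B$ and $P\gen E$. Let $j:B\to B\gen E$ be the inclusion and $p:B\gen E\to B$ the retraction that kills $E$. Then $j$ and $p$ are quasi-isomorphisms, and $jp\simeq\id$.
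\end{lemma}

\begin{proof}
Write $B=P\gen W$, and filter $B\gen E/B$ by the multidegree in the generators of $B$. The associated graded complex is $P\gen{W\oplus E}/P\gen W$, where $W$ now has zero differential. It is acyclic by flatness, because $W^{\otimes n}\to(W\oplus E)^{\otimes n}$ is a quasi-isomorphism. As in Lemma \ref{filt}, $B\gen E/B$ is acyclic. So $j$ is a quasi-isomorphism, and the rest follows from $pj=\id$.
\end{proof}

\begin{corollary}\label{cohomologous}
Let $f,g:(P\gen W,d_P)\to A$ be morphisms such that $g(w)-f(w)$ is a coboundary for all $w\in W$. Then $f\simeq g$.
\end{corollary}

\begin{proof}
For $w$ in a basis, write $g(w)=f(w)+da_w$, and let $E$ have basis $e_w,de_w$ with $|e_w|=|w|-1$. Define $i:P\gen W\to P\gen W\gen E$ by $i(w)=w+de_w$. Extend $f$ to $h:P\gen W\gen E\to A$ by $h(e_w)=a_w$. Then $g=hi\simeq hjpi=f$.
\end{proof}

\section{Sullivan minimal models}\label{Sexist}

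We now construct minimal models over weakly tame operads. We first compare (T2) with tameness.

\begin{remark}\label{compare}
Suppose that $V$ has a basis of $n$ elements of degree $r+1$. The multilinear part of $P(n)\otimes_{\Sigma_n}V^{\otimes n}$ is then a direct summand, isomorphic to $P(n)$ with degrees raised by $n(r+1)$. So (T2) implies that $H^*P$ is $r$-tame. In characteristic zero the converse holds, since cohomology commutes with coinvariants. In any characteristic, an $r$-tame operad satisfies (T2) for degree reasons.
\end{remark}

The construction rests on two lemmas. For a complex $X$, put $G(X)=\bigoplus_{n\geq 2}P(n)\otimes_{\Sigma_n}X^{\otimes n}$.

\begin{lemma}\label{higher}
Assume {\rm (T2)}. Let $W$ and $V$ be graded vector spaces in degrees $\geq 0$ and $\geq m$ respectively, with $m\geq 0$. Then $H^i(G(W\oplus V)/G(W))=0$ for $i\leq m$.
\end{lemma}

\begin{proof}
For $m=0$ this follows from (T2), as the quotient is a direct summand of $G(W\oplus V)$. Let $m>0$ and argue by induction. Let $V'$ be a copy of $V$ with degrees lowered by one, and let $E=V'\oplus V$ with $d:V'\cong V$. Consider the exact sequence
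\[
0\to \frac{G(W\oplus V)}{G(W)}\to\frac{G(W\oplus E)}{G(W)}\to\frac{G(W\oplus E)}{G(W\oplus V)}\to 0 .
\]
The middle term is acyclic by flatness. Filter the last term by the number of factors in $V'$. The associated graded complex is $G((W\oplus V)\oplus V')/G(W\oplus V)$ with differential $d_P$. By induction it has no cohomology in degrees $\leq m-1$, so neither has the last term. The long exact sequence gives the result.
\end{proof}

\begin{lemma}\label{key}
Assume {\rm (T2)} and $H^{<0}R=0$. Let $B$ be a Sullivan algebra generated in degrees $\geq 0$, and let $\M=B\gen V$ be a Sullivan extension with $V$ in degrees $\geq m\geq 0$.
\begin{enumerate}[\rm (1)]
\item $H^i(\M/B)=0$ for $i<m$.
\item If $\M$ is a KS-extension of degree $m$, then $H^m(\M/B)=D\otimes V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=P\gen W$. With the differential $d_P$ we have
\[
\M/B=(R\otimes V)\oplus G(W\oplus V)/G(W).
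\]
So (1) follows from Lemmas \ref{filt} and \ref{higher}. In case (2), $R\otimes V$ is a subcomplex of $(\M/B,d)$ on which $d=d_P$. By the same two lemmas, the quotient by this subcomplex has no cohomology in degrees $\leq m$.
\end{proof}

\begin{theorem}\label{exist}
Let $P$ be weakly $r$-tame. A $P$-algebra has a Sullivan $r$-minimal model if and only if it is $r$-connected.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{key}(1), with $B=P(0)$.

Conversely, let $m\geq 0$. Suppose given a Sullivan minimal algebra $B$ generated in degrees $\leq m$, and a morphism $f:B\to A$ with $H^{<m}C(f)=0$. For $m=0$ we can start with the unit of $A$. Since $D$ is a division ring, we can choose cocycles $(x_\alpha,a_\alpha)$ representing a $D$-basis of $H^mC(f)$. Define a KS-extension $B^+=B\gen{v_\alpha}$ of degree $m$, and an extension $f^+$ of $f$, by
\[
dv_\alpha=x_\alpha,\qquad f^+(v_\alpha)=a_\alpha .
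\]
By Lemma \ref{key}, $H^{<m}(B^+/B)=0$ and $\partial:H^m(B^+/B)\to H^mC(f)$ is an isomorphism. Then \eqref{les} shows that $H^{<m}C(f^+)=0$ and that $H^mC(f)\to H^mC(f^+)$ is the zero map.

Repeat this step countably many times and take the union. The cone of the resulting morphism has no cohomology in degrees $\leq m$, so we may pass to $m+1$. The union over all $m$ is a Sullivan minimal algebra, and its morphism to $A$ has acyclic cone.
\end{proof}

The finite type clause of \cite[Theorem 4.6]{CR} takes the following form.

\begin{proposition}
Let $\mk$ have characteristic zero. Let $P$ be weakly $r$-tame, with $H^1P(1)=0$ and $H^*P(n)$ of finite type for each $n\geq 1$. If $A$ is $(r+1)$-connected and $H^*C(\eta)$ is of finite type, then the model above has finitely many generators in each degree, added in a single KS-extension.
\end{proposition}

\begin{proof}
No generators are added in degree $0$. So the terms of length $n\geq 2$ in $B^+/B$ have $d_P$-cohomology only in degrees $\geq m+n$. Since $H^1R=0$, Lemma \ref{filt} gives $H^{m+1}(B^+/B)=0$. Hence $H^mC(f^+)=0$ by \eqref{les}, and one step suffices in each degree. Suppose inductively that $B$ has finitely many generators. Its terms of length $n\geq 1$ have $d_P$-cohomology of finite type, in degrees $\geq n$. So $H^*(B/P(0))$ is of finite type, by Lemma \ref{filt}. Applying \eqref{les} to $P(0)\subset B$, we see that $H^mC(f)$ is finite-dimensional.
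\end{proof}

\section{Necessity of weak tameness}\label{Snec}

For the converse we only need the square-zero algebras. Let $f:\M=P\gen V\to A_N$ be a quasi-isomorphism from a Sullivan algebra, and let $\varepsilon:\M\to P(0)$ be its composite with the projection. Replacing each generator $v$ by $v-\varepsilon(v)$, we may and will assume that $\varepsilon(V)=0$. Then $F^1=\ker\varepsilon$, so every $F^n$ is a subcomplex. Moreover $f(F^2)=0$, and $f:F^1\to N$ is a quasi-isomorphism.

The first lemma does not require the generators to be ordered by degree.

\begin{lemma}\label{necT2}
Let $H^{<0}R=0$. Suppose that for every graded vector space $W$ in degrees $\geq 0$, the algebra $A_{R\otimes W}$ has a Sullivan model generated in degrees $\geq 0$. Then {\rm (T2)} holds.
\end{lemma}

\begin{proof}
Let $n\geq 2$, and assume inductively that (T2) holds in arities $2,\dots,n-1$. Let $z\in P(n)\otimes_{\Sigma_n}W^{\otimes n}$ be a cocycle of degree $\leq 0$. We must show that it is a coboundary.

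Let $f:\M=P\gen V\to A_{R\otimes W}$ be a model as in the statement. For $w$ in a basis of $W$, choose a cocycle $i(w)\in F^1$ with $fi(w)$ cohomologous to $w$. This defines a morphism $i:P\gen W\to\M$. The cocycle $i(z)$ lies in $F^n$, so $f$ kills it. Hence $i(z)=dy$ for some $y\in F^1$ of negative degree. The image of $y$ in $F^1/F^n$ is a cocycle, and $H^{<0}(F^1/F^n)=0$ by the induction hypothesis and Lemma \ref{filt}. After changing $y$ by a coboundary, we may therefore assume that $y\in F^n$.

Let $\gr\,\M=\bigoplus_l F^l/F^{l+1}$. This is $P\gen V$, with each $dv$ replaced by its component of length one. We have just shown that $\gr(i):P\gen W\to\gr\,\M$ sends $z$ to a coboundary. Define
\[
\psi:\gr\,\M\to P\gen W,\qquad \psi(v)=f(v)\in R\otimes W .
\]
It commutes with the differentials, because $f$ does and $f(F^2)=0$. The endomorphism $\psi\circ\gr(i)$ sends $w$ to $fi(w)$, so it is the identity in cohomology by Corollary \ref{cohomologous}. Thus $z$ is a coboundary in $P\gen W$, and hence in its summand of length $n$.
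\end{proof}

The second lemma deals with arity one. Call a dg $R$-module $N$ \textit{coconnective} if $H^{<0}N=0$.

\begin{lemma}\label{necT1}
Let $R$ be coconnective, with $D\neq 0$. Suppose that for every coconnective module $N$ with $H^0N\neq 0$, some element of $H^0N$ has zero annihilator in $D$. Then $D$ is a division ring.
\end{lemma}

\begin{proof}
A \textit{negative extension} of a module is one obtained by a well-ordered sequence of attachments of free generators of negative degrees. Let $Rx$ be free on a cocycle of degree $0$. Call a negative extension $T$ of $Rx$ \textit{admissible} if it is coconnective and $[x]\neq 0$ in $H^0T$. Then $Rx$ is admissible, and admissibility passes to unions of chains of negative extensions. Let $\phi:T\to N$ be a morphism, with $T$ admissible and $N$ coconnective. We make two observations.
\begin{enumerate}[(i)]
\item If $\phi[x]=0$, then $\phi$ is null-homotopic. Indeed, the obstruction to extending a null-homotopy over a generator of degree $j<0$ lies in $H^jN=0$.
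\item If $\phi[x]\neq 0$ and $\phi$ kills $y\in H^0T$, then $y$ dies in an admissible negative extension of $T$. Indeed, kill $y$ by a generator of degree $-1$, and then repeatedly kill all negative cohomology by generators of degrees $\leq -2$. The morphism $\phi$ extends to the result, so $[x]$ survives.
\end{enumerate}
Put $S_0=Rx$, and construct $S_{l+1}$ from $S_l$ as follows. Run through the classes of $H^0S_l$ in some well-order, taking unions at limit steps. Whenever the current class dies in some admissible negative extension of the module built so far, pass to such an extension. The union $S=\bigcup_l S_l$ is admissible. Applying (i) to $S$ and (ii) to the intermediate modules, we obtain:
\begin{enumerate}
\item[$(*)$] Every morphism from $S$ to a coconnective module is null-homotopic or injective on $H^0$.
\end{enumerate}

By hypothesis there is a morphism $\iota:R\to S$ that is injective on $H^0$. Its cone is then coconnective. The map $S\to C(\iota)$ kills $\iota[1]\neq 0$, so it is null-homotopic by $(*)$. Hence there is $\sigma:S\to R$ with $\iota\sigma$ homotopic to the identity. It follows that $H^0\iota$ and $H^0\sigma$ are bijective. Precomposing with $\sigma$ and using $(*)$, we see that every morphism from $R$ to a coconnective module is zero or injective on $H^0$.

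Now let $0\neq a\in D$, and let $\rho:R\to R$ be right multiplication by a representative of $a$. Then $H^0\rho$ is non-zero, hence injective, so $C(\rho)$ is coconnective. The map $R\to C(\rho)$ kills $a$, so it is zero on $H^0$. This means that $Da=D$. Thus every non-zero element of $D$ has a left inverse, and $D$ is a division ring.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a flat operad with $H^*P(1)\neq 0$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $P$ is weakly $r$-tame.
\item A $P$-algebra has a Sullivan $r$-minimal model if and only if it is $r$-connected.
\item $H^iP(1)=0$ for $i<0$, and every $r$-connected $P$-algebra has a Sullivan $r$-minimal model.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{exist} shows that (a) implies (b). Assume (b). The free algebra $P\gen x$ on a cocycle of degree $0$ is Sullivan minimal, so $P\gen x/P(0)$ has no negative cohomology. Since $R$ is a direct summand of this complex, (c) holds.

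Assume (c). Then (T2) holds by Lemma \ref{necT2}, so Lemma \ref{key} is available. Also $D\neq 0$, since $H^*R\neq 0$. Let $N$ be coconnective with $H^0N\neq 0$, and let $\M$ be a Sullivan minimal model of $A_N$. Then $H^0(\M/P(0))\cong H^0N\neq 0$. By Lemma \ref{key}(1), the first generator $v$ of $\M$ has degree $0$. Put $B=P\gen v$. Since $H^{-1}(\M/B)=0$, the map
\[
D\cong H^0(B/P(0))\longrightarrow H^0(\M/P(0))\cong H^0N
\]
is injective. Lemma \ref{necT1} now gives (T1).
\end{proof}

\begin{remark}
The first clause of (c) cannot be omitted. If $P$ is concentrated in arity one and $P(1)=\mk[u,u^{-1}]$ with $|u|=2$, then every $r$-connected algebra is acyclic, and so has the minimal model $0$.
\end{remark}

\section{Uniqueness of the minimal model}\label{Sunique}

In this section $P$ is weakly tame. We first show that, after a change of generators, every Sullivan minimal algebra has the shape produced in the proof of Theorem \ref{exist}.

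\begin{lemma}\label{normal}
Let $B$ be a Sullivan algebra generated in degrees $\geq 0$, and let $\M=B\gen V$ be an ordered Sullivan extension with $V$ in degrees $\geq m\geq 0$.
\begin{enumerate}[\rm (1)]
\item There is a KS-extension $B^+=B\gen{u_\alpha}\subset\M$ of degree $m$ such that the classes $[u_\alpha]$ form a $D$-basis of $H^m(\M/B)$, and $\M$ is an ordered Sullivan extension of $B^+$.
\item These can be chosen so that the sequence $B_0=B$, $B_{l+1}=B_l^+$ has union $B\gen{V^m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{key} there are exact sequences
\[
0\to H^m(\M_\alpha/B)\to H^m(\M_{\alpha+1}/B)\to H^m(\M_{\alpha+1}/\M_\alpha),
\]
where the last term is $Dv_\alpha$ if $|v_\alpha|=m$, and zero otherwise. Let $S$ be the set of indices for which the last map is non-zero. For $\alpha\in S$ that map is onto, because $D$ is a division ring. So $dv_\alpha$ is a coboundary in $\M_\alpha/B$, and we find
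\[
u_\alpha=v_\alpha+y_\alpha,\qquad y_\alpha\in\M_\alpha,\qquad du_\alpha\in B .
\]
By transfinite induction, the $[u_\alpha]$ with $\alpha\in S$ form a basis of $H^m(\M/B)$. This change of generators preserves the subalgebras $\M_\alpha$. Hence $\M$ is an ordered Sullivan extension of $B^+$, with generators $v_\alpha$ for $\alpha\notin S$. This proves (1).

Note that $S$ contains every $\alpha$ with $|v_\alpha|=m$ and $dv_\alpha\in B$. Iterate the construction, and put $B_\infty=\bigcup_l B_l\subset B\gen{V^m}$. Let $|v_\alpha|=m$, and assume inductively that $v_\beta\in B_\infty$ for all $\beta<\alpha$. Then $dv_\alpha$ lies in some $B_l$, so the index $\alpha$ is selected at some step. At that step $y_\alpha$ lies in the subalgebra generated by $B_\infty$ and the $v_\beta$ with $\beta<\alpha$, which is $B_\infty$. Therefore $v_\alpha=u_\alpha-y_\alpha\in B_\infty$.
\end{proof}

Let $\Lambda$ be the ring of degree $0$ cocycles of $R$. In Lemma \ref{normal}, we may replace $(u_\alpha)$ by any other basis of the free $\Lambda$-module that it spans, without changing $B^+$. The next lemma is a form of the Bruhat decomposition.

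\begin{lemma}\label{bruhat}
Suppose that every non-zero element of $D$ lifts to a unit of $\Lambda$. Let $L$ and $L'$ be free $\Lambda$-modules, with an identification $D\otimes_\Lambda L=D\otimes_\Lambda L'=H$. Then $L$ and $L'$ have bases with the same image in $H$.
\end{lemma}

\begin{proof}
Take well-ordered bases $(e_\alpha)$ of $L$ and $(e'_\beta)$ of $L'$. The \textit{leading index} of a non-zero vector of $H$ is the largest $\beta$ that occurs in its expansion. For each $\alpha$, choose $b_\alpha\in e_\alpha+\sum_{\gamma<\alpha}\Lambda e_\gamma$ whose image has the least possible leading index $\pi(\alpha)$. The $b_\alpha$ form a basis of $L$.

If $\pi(\gamma)=\pi(\alpha)$ with $\gamma<\alpha$, subtracting a multiple of $b_\gamma$ would lower the leading index of $b_\alpha$. So $\pi$ is injective. It follows that every non-zero vector of $H$ has its leading index in the image of $\pi$, so $\pi$ is bijective. Lift the image of $b_\alpha$ to
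\[
b'_\alpha\in a_\alpha e'_{\pi(\alpha)}+\sum_{\beta<\pi(\alpha)}\Lambda e'_\beta,
\]
with $a_\alpha$ a unit. By triangularity, the $b'_\alpha$ form a basis of $L'$.
\end{proof}

\begin{theorem}\label{unique}
Let $P$ be flat and weakly $r$-tame. The following are equivalent, and both hold if $H^0P(1)=\mk$.
\begin{enumerate}[\rm (a)]
\item Every non-zero class of $H^0P(1)$ contains an invertible cocycle.
\item For any two Sullivan $r$-minimal models $f:\M\to A$ and $f':\M'\to A$ there is an isomorphism $g:\M\to\M'$ with $f'g\simeq f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Applying Lemma \ref{normal} for $m=0,1,\dots$ exhausts $\M$ and $\M'$ by subalgebras. For corresponding stages $B\subset\M$ and $B'\subset\M'$, we construct an acyclic complex $E$ and morphisms
\[
B\xrightarrow{\ i\ }B'\gen E\xrightarrow{\ h\ }A
\]
such that $hi=f|_B$, $hj=f'|_{B'}$, and $pi:B\to B'$ is an isomorphism. Here $j$ and $p$ are as in Lemma \ref{cyl}. We start with $B=B'=P(0)$ and $E=0$. Each step extends the previous data, and we take unions at limit stages.

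Consider a step of degree $m$. Both $i$ and $j$ are quasi-isomorphisms. Together with \eqref{les}, they give $D$-linear isomorphisms
\[
H^m(\M/B)\cong H^mC(h)\cong H^m(\M'/B'),
\]
under which $[u]$ corresponds to $[(i\,du,fu)]$ and $[u']$ to $[(du',f'u')]$. By Lemmas \ref{normal} and \ref{bruhat}, we can choose generators $u_\alpha$ of $B^+$ and $u'_\alpha$ of $B'^+$ with the same classes in $H^mC(h)$. So there are $z_\alpha\in B'\gen E^m$ and $a_\alpha\in A^{m-1}$ such that
\[
i(du_\alpha)-du'_\alpha=dz_\alpha,\qquad fu_\alpha-f'u'_\alpha=hz_\alpha+da_\alpha .
\]
Enlarge $E$ by new basis elements $e_\alpha$ and $de_\alpha$, with $|e_\alpha|=m-1$, and put
\[
i(u_\alpha)=u'_\alpha+z_\alpha+de_\alpha,\qquad h(u'_\alpha)=f'u'_\alpha,\qquad h(e_\alpha)=a_\alpha .
\]
The two equations above say that $i$ commutes with $d$ and that $hi=f$ on $B^+$. Moreover $pi(u_\alpha)=u'_\alpha+pz_\alpha$ with $pz_\alpha\in B'$, so $pi:B^+\to B'^+$ is an isomorphism. This completes the step. In the limit we get an isomorphism $g=pi:\M\to\M'$, and $f'g=hjpi\simeq hi=f$.

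Conversely, assume (b), and let $a\in\Lambda$ have non-zero class. Let $\M=P\gen x$ be free on a cocycle of degree $0$. Since $[a]$ is invertible, Corollary \ref{cohomologous} shows that $x\mapsto ax$ is a quasi-isomorphism. By (b) it is homotopic to an automorphism $g$. Then $g(x)\equiv c+a'x$ modulo $F^2$, where $c\in P(0)$ and $a'\in\Lambda$ are cocycles and $[a']=[a]$. Precomposing with the automorphism $x\mapsto x-c$, we may assume that $c=0$. Now $g$ and $g^{-1}$ commute with the projection onto $P(0)$, so they preserve $F^1$ and $F^2$. Hence $g$ induces an automorphism of $F^1/F^2=Rx$, and $a'$ is invertible.
\end{proof}

The isomorphism $g$ in (b) is unique up to homotopy, since $f'$ is a quasi-isomorphism. With a bound on $P$ itself we recover the stronger conclusion of \cite[Lemma 5.2]{CR}.

\begin{proposition}\label{strict}
Let $P$ be weakly $r$-tame, with $P(n)^q=0$ for all $n\geq 1$ and $q<(1-n)(1+r)$. Then every quasi-isomorphism $f:\M\to\M'$ of Sullivan $r$-minimal algebras is an isomorphism.
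\end{proposition}

\begin{proof}
Here $\Lambda=D$. With the notation above, suppose that $f$ maps $B$ isomorphically onto $B'$. Choose the generators so that $[fu_\alpha]=[u'_\alpha]$ in $H^m(\M'/B')$. Since $(\M'/B')^{m-1}=0$, we have $fu_\alpha-u'_\alpha\in B'$. So $f$ maps $B^+$ isomorphically onto $B'^+$, and we conclude by induction.
\end{proof}

\section{Categorically minimal models}\label{Scat}

In this section $\mk$ has characteristic zero, $P(1)=\mk$, and $P(0)$ has zero differential. We use the model structure of Hinich \cite{Hi} on $P$-algebras. Its weak equivalences are the quasi-isomorphisms and its fibrations are the surjections. Sullivan extensions are cofibrations, and every algebra has a Sullivan model. A \textit{minimal operad} is one that is free on generators of arity $\geq 2$ and has decomposable differential.

\begin{definition}
A $P$-algebra is \textit{categorically minimal} if it is cofibrant and every quasi-isomorphism from it to itself is an isomorphism. A \textit{categorically minimal model} of $A$ is a quasi-isomorphism from such an algebra to $A$.
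\end{definition}

Let $\bar P$ be the suboperad of operations of positive arity, and let $I$ be the trivial operad. Let $\Br\bar P$ be the bar construction, in which each vertex lowers the degree by one, and put $K=H^*(\Br\bar P)$. We will use that the twisted composite products $\bar P\circ_\pi\Br\bar P$ and $\Br\bar P\circ_\pi\bar P$ are quasi-isomorphic to $I$ \cite[Section 6.5]{LV}.

\subsection{A test algebra}
Let $W$ have a countably infinite basis in each degree $\geq 0$, and be zero in negative degrees. We grade by \textit{weights}, which are the commutative monomials in this basis. Starting from $P\gen W\to A_W$, for $n=2,3,\dots$ adjoin weight-homogeneous generators that kill a basis of the cohomology of total weight $n$, and map them to zero. Since $P(1)=\mk$, this step makes the part of total weight $n$ acyclic and leaves the lower weights unchanged. We obtain a surjective quasi-isomorphism
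\[
\M=P\gen V\longrightarrow A_W,\qquad dV\subset F^2,
\]
from a weight-graded Sullivan algebra.

Both $F^1\subset\M$ and $\bar P\circ_\pi\Br\bar P\circ W$ are weight-graded cofibrant resolutions of the trivial $\bar P$-algebra $W$. The functor of indecomposables is left Quillen, so it preserves quasi-isomorphisms between cofibrant algebras. Therefore
\begin{equation}\label{gens}
V\cong\bigoplus_{n\geq 1}K(n)\otimes_{\Sigma_n}W^{\otimes n},
\end{equation}
compatibly with weights.

\begin{lemma}\label{test}
If $A_W$ has a categorically minimal model, then $\M$ is categorically minimal.
\end{lemma}

\begin{proof}
Let $\mathcal N\to A_W$ be such a model. It is surjective, because $A_W$ has zero differential. By lifting we get quasi-isomorphisms $i:\mathcal N\to\M$ and $p:\M\to\mathcal N$ over $A_W$. Since $pi$ is an isomorphism, $p$ is surjective. The map $ip$ restricts to a self-quasi-isomorphism of the cofibrant $\bar P$-algebra $F^1$. It thus induces an isomorphism on $F^1/F^2=V$, which has zero differential, and hence on every $F^n/F^{n+1}$. So $ip$ is injective, and $p$ is an isomorphism.
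\end{proof}

\begin{lemma}\label{bass}
Suppose that $\M$ is categorically minimal. Let $\mu_1,\mu_2,\dots$ be homogeneous cocycles of $P$ of arity $\geq 2$. Assume either that all $|\mu_i|\leq 0$, or that $K$ is non-zero in arbitrarily negative degrees. Then $\mu_1\circ_1\cdots\circ_1\mu_l=0$ for some $l$.
\end{lemma}

\begin{proof}
For each $i\geq 1$, choose a generator $y_i$ of $\M$ with $|y_i|+|\mu_{2i-1}|+|\mu_{2i}|\leq 0$. In the first case we take a basis element of $W^0$. In the second case, \eqref{gens} provides one whose weight is any prescribed product of a suitable number of distinct basis elements of $W^0$. Define operators of degree $\leq 0$ on $\M$ by
\[
\theta_i(\xi)=\mu_{2i-1}\bigl(\mu_{2i}(\xi,w,\dots,w),\,y_i,\,w,\dots,w\bigr),
\]
where every occurrence of $w$ stands for a different basis element of $W^0$. Choose basis elements $x_i$ of $W$ with $|x_1|=0$ and $|x_{i+1}|=|x_i|-|\theta_i|$. We make these choices so that the weights of all the $x_i$, $y_i$ and $w$ involve pairwise disjoint sets of basis elements.

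Let $\M'\subset\M$ be the dg subalgebra on the generators whose weights involve no $x_i$. Let $J$ be the ideal of the graded algebra $\M$ generated by all generators of $\M'$ other than the $y_i$ and the chosen $w$. Then $\M/J$ is free on the remaining generators. We have $dy_i\in J$, because $dy_i$ only involves generators whose weights properly divide that of $y_i$.

The cocycle $\mu_{2i}(x_{i+1},w,\dots,w)$ has total weight $\geq 2$, so it equals $dz_i$ for some $z_i$. With the appropriate sign, the coboundary
\[
c_i=\pm\, d\bigl(\mu_{2i-1}(z_i,y_i,w,\dots,w)\bigr)
\]
is congruent to $\theta_i(x_{i+1})$ modulo $J$. It maps to zero in $A_W$. Define $\phi:\M'\gen{x_1,x_2,\dots}\to\M$ to be the identity on $\M'$, with $\phi(x_i)=x_i-c_i$. This is a morphism over $A_W$. Since $\M$ is a Sullivan extension of its source, $\phi$ extends to an endomorphism of $\M$ over $A_W$. This endomorphism is a quasi-isomorphism, so it has an inverse $\psi$.

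The morphism $\psi$ fixes $\M'$, so it preserves $J$ and commutes with the $\theta_i$. It lies over $A_W$, so it preserves every $F^n$. From $\psi(x_i)=x_i+\psi(c_i)$ we get $\psi(x_i)\equiv x_i+\theta_i\psi(x_{i+1})$ modulo $J$. Hence, for every $l$,
\[
\psi(x_1)\equiv x_1+\theta_1(x_2)+\dots+\theta_1\cdots\theta_{l-1}(x_l)\pmod{J+F^l}.
\]
The terms on the right have strictly increasing lengths. Letting $l$ grow, we see that they are the homogeneous components of $\psi(x_1)$ in $\M/J$, so almost all of them vanish there. But $\theta_1\cdots\theta_j(x_{j+1})$ is, up to sign, the operation $\mu_1\circ_1\cdots\circ_1\mu_{2j}$ evaluated on distinct free generators of $\M/J$. So this operation is zero for large $j$.
\end{proof}

The next lemma leads from the first case of Lemma \ref{bass} to the second.

\begin{lemma}\label{unbounded}
Let $P$ have zero differential and not be tame. Suppose that every sequence of homogeneous operations of arity $\geq 2$ and degree $\leq 0$ has a vanishing composite $\mu_1\circ_1\cdots\circ_1\mu_l$. Then $K$ is non-zero in arbitrarily negative degrees.
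\end{lemma}

\begin{proof}
First note that finitely many such operations generate a suboperad that vanishes in large arities. Otherwise there would be non-zero composites along trees of unbounded height. The composite along a path from the root of such a tree is non-zero too. After permuting inputs, it is an iterated $\circ_1$-composite of operations from a fixed finite set. K\"onig's lemma would then give a sequence that contradicts the hypothesis.

The indecomposables of $\bar P$, shifted by one, form a direct summand of $K$. So we may assume that their degrees are bounded below. Some of them have degree $\leq 0$, as $P$ is not tame. Hence the quotient $q/(n-1)$, taken over the arities $n\geq 2$ and degrees $q$ of non-zero indecomposables, attains a minimum $\lambda\leq 0$. The number $q-\lambda(n-1)$ is additive under composition, so it defines a non-negative grading on $\bar P$ and on $\Br\bar P$. Let $P'\neq I$ be the suboperad where it vanishes. Then $P'$ lies in degrees $\leq 0$, and $\Br P'$ is a direct summand of the complex $\Br\bar P$.

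Let $K_j$ be the part of $H^*(\Br P')$ represented by trees with $j$ vertices. It lies in degrees $\leq -j$, so it suffices to show that $K_j\neq 0$ for all $j\geq 1$. In the abelian category of right $P'$-modules, free modules are projective, and $\Br P'\circ_\pi P'$ is a free resolution of $I$. So, up to shifts, the minimal free resolution of $I$, which exists by induction on the arity, has the form
\[
\cdots\to K_2\circ P'\xrightarrow{\ d\ }K_1\circ P'\xrightarrow{\ d\ }P'\to I .
\]
We have $K_1\neq 0$. Let $0\neq v\in K_j(n)$, with $j\geq 1$. By minimality, $dv$ is a finite sum of permutations of terms $v'(\nu_1,\dots,\nu_l)$, in each of which some $\nu_i$ has arity $\geq 2$. The suboperad generated by all these $\nu_i$ has a non-zero homogeneous element $a$ of largest arity. Then $\nu_i(a,\dots,a)=0$ whenever $\nu_i$ has arity $\geq 2$. So $d$ kills $v(a,\dots,a)$, which is a non-zero element of the free module $K_j\circ P'$. By exactness, $K_{j+1}\neq 0$.
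\end{proof}

\subsection{T-nilpotent operads}
Let $P$ be T-nilpotent with zero differential. If $\mu$ has arity $n\geq 2$ and $c_i\in P(0)$, all homogeneous, then $\mu(\id,c_2,\dots,c_n)\in P(1)=\mk$ is zero. Otherwise no power $\mu\circ_1\cdots\circ_1\mu$ would vanish. Hence there is a morphism of operads $P\to I$. Extension of scalars along it is a left Quillen functor $Q$ to complexes. If $\M$ has underlying graded algebra $P\gen V$, then $Q\M=\M/(P(0)+F^2)\cong V$.

\begin{lemma}\label{nakayama}
Let $P$ be T-nilpotent with zero differential. Let $V$ have a homogeneous basis, and let $\delta:V\to F^2\subset P\gen V$ be linear of degree $0$.
\begin{enumerate}[\rm (1)]
\item Each basis element lies in a finite-dimensional subspace of $P\gen V$ that is stable under the endomorphism $v\mapsto v+\delta v$, and under every derivation given on the basis by $v\mapsto n_vv+\delta v$ with $n_v\in\mk$.
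\item A morphism $\phi$ of free graded $P$-algebras is an isomorphism if $Q\phi$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each $\delta v$ as a finite sum of monomials $\mu(v_1,\dots,v_n)$ in the basis, with $n\geq 2$. An \textit{expansion} of $v$ is a finite tree obtained from the single leaf $v$ by repeatedly replacing a leaf $v'$ with one of the monomials of $\delta v'$. The values of the expansions of $v$ span a subspace that is stable under the maps in (1).

A path from the root is a sequence of choices of a monomial and of one of its inputs, with finitely many options at each step. By T-nilpotence and K\"onig's lemma, the paths with non-zero composite in $P$ have bounded length. An expansion with non-zero value contains only such paths. So there are finitely many of these expansions, which proves (1).

For (2), identify the two spaces of generators by $Q\phi$. Then $\phi(v)=v+c_v+\delta v$, with $c_v\in P(0)$ and $\delta v\in F^2$. Precomposing with $v\mapsto v-c_v$, we may assume that $c_v=0$. Now $\phi$ is the identity on each $F^n/F^{n+1}$, so it is injective. It is therefore bijective on the subspaces given by (1), and its image contains $V$.
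\end{proof}

\begin{proposition}\label{perfect}
If $P$ is T-nilpotent with zero differential, every $P$-algebra has a categorically minimal model.
\end{proposition}

\begin{proof}
Take any Sullivan model $\M=P\gen V$, and let $d_1$ be the differential of $Q\M=V$. Write $V=H\oplus U\oplus d_1U$, with $d_1H=0$ and $d_1$ injective on $U$. By Lemma \ref{nakayama}(2), $H\oplus U\oplus dU$ freely generates $\M$, and we use these generators from now on.

Let $s$ be the derivation of degree $-1$ with $s(du)=u$ and $s(H)=s(U)=0$. The derivation $\Delta=ds+sd$ is the identity on $U\oplus dU$. It sends $H$ into $F^2$, because $dH\subset P(0)+F^2$. By Lemma \ref{nakayama}(1) and the Leibniz rule, $\Delta$ is locally finite. On $F^n/F^{n+1}$ it counts the factors in $U\oplus dU$, so its eigenvalues are non-negative integers. Its generalized eigenspaces thus give a grading $\M=\bigoplus_{e\geq 0}\M_{(e)}$ of dg algebras.

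The map $\Delta$ is zero in cohomology, and it is invertible on $\M_{(e)}$ for $e>0$. So $\M_{(0)}\to\M$ is a quasi-isomorphism. Also $\M_{(0)}$ is a retract of $\M$, so it is cofibrant. Project $H$ to $\M_{(0)}$, and $U\oplus dU$ to $\M_{(1)}$. This does not change their images in $Q\M$, so by Lemma \ref{nakayama}(2) the projections freely generate $\M$. Hence $\M_{(0)}$ is free as a graded algebra, and $Q\M_{(0)}=H$ has zero differential. If $\phi$ is a self-quasi-isomorphism of $\M_{(0)}$, then $Q\phi$ is an isomorphism, and therefore so is $\phi$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\mk$ have characteristic zero and let $P(1)=\mk$. Assume that $P$ has zero differential or is a minimal operad. Then every $r$-connected $P$-algebra has a categorically minimal model if and only if $P$ is $r$-tame or T-nilpotent. Every $P$-algebra has one if and only if $P$ is T-nilpotent.
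\end{theorem}

\begin{proof}
If $P$ is tame, the models exist by Theorem \ref{exist} and Proposition \ref{strict}. If $P$ is T-nilpotent, they exist for all algebras by Proposition \ref{perfect}. Note here that the only T-nilpotent minimal operad is $I$.

Conversely, suppose that $P$ is not tame and that $A_W$ has a categorically minimal model. By Lemma \ref{test}, Lemma \ref{bass} applies. If $P$ has zero differential, the first case of that lemma gives the hypothesis of Lemma \ref{unbounded}. The second case then shows that $P$ is T-nilpotent.

If $P$ is minimal, take a generator $e$ of least arity among those of degree $\leq 0$. A composite of two or more generators of smaller arity has degree $\geq 2$, so $de=0$. No power $e\circ_1\cdots\circ_1e$ vanishes in a free operad, and this contradicts Lemma \ref{bass}.

For the last assertion we let $r$ vary. An operad that is not T-nilpotent has a non-zero operation of arity $\geq 2$, so it is not $r$-tame for $r$ sufficiently negative.
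\end{proof}

\section{Some examples}\label{Sex}

In this section $r$ is again arbitrary, and degrees are not shifted.

\begin{example}[Little disks]
Let $\mk$ be any field and let $E_n$ be the operad of singular chains on the little $n$-disks, placed in non-positive degrees. It is flat, since the symmetric groups act freely, and $H^*E_n(1)=\mk$. The complex $E_n(l)\otimes_{\Sigma_l}V^{\otimes l}$ computes the homology of the space of unordered configurations of $l$ points in $\mathbb R^n$, with local coefficients $V^{\otimes l}$. This space has the homotopy type of a CW complex of dimension $(n-1)(l-1)$, see \cite{BZ}. So if $V$ lies in degrees $>r$, the cohomology lies in degrees at least
\[
l(r+1)-(n-1)(l-1)=r+1+(l-1)(r+2-n).
\]
Thus $E_n$ is weakly $r$-tame for $r\geq n-1$. It is not weakly $r$-tame for smaller $r$, by Remark \ref{compare}, since $H^{1-n}E_n(2)\neq 0$.

Hence, over any field, every $(n-1)$-connected $E_n$-algebra has a Sullivan $(n-1)$-minimal model, unique up to isomorphism, and $n-1$ cannot be lowered. For $n=\infty$ and $\mk$ of characteristic $p>0$, no value of $r$ works. Indeed, $H_*(\Sigma_p;\mk)$ is non-zero in infinitely many degrees, so (T2) fails for a single generator of even degree.
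\end{example}

\begin{example}[Gerstenhaber algebras]
In characteristic zero, $\Ger$ is $1$-tame, but it is neither $0$-tame nor T-nilpotent. So some $0$-connected Gerstenhaber algebras have no Sullivan $0$-minimal model, and some have no categorically minimal model. The $1$-connectedness assumed for them in \cite{CR} is therefore needed under either definition.
\end{example}

\begin{example}[Relative models]
In characteristic zero, let $B$ be a commutative dg algebra with $H^{<0}B=0$ and $H^0B=\mk$. The operad with $P(n)=B$ for all $n\geq 0$ describes commutative $B$-algebras, and it is weakly $0$-tame. An algebra $B\to A$ is $0$-connected when this map is bijective on $H^{\leq 0}$ and injective on $H^1$. Theorems \ref{main} and \ref{unique} then specialize to the existence and uniqueness of relative minimal models \cite{Ha}.
\end{example}

\begin{example}\label{nonrigid}
In characteristic zero, let $P$ be the free operad on binary operations $a$ and $b=da$, with no symmetries and with $|b|=-(r+1)$. Then $I\to P$ is a quasi-isomorphism. So all $r$-connected $P$-algebras have Sullivan $r$-minimal models, unique up to isomorphism, although $P$ is not $r$-tame.

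However, for $|x|=r+1$, the endomorphism $x\mapsto x+b(x,x)$ of $P\gen x$ is a quasi-isomorphism by Corollary \ref{cohomologous}. It doubles the maximal length of every non-zero element, so it is not surjective. Moreover, Lemmas \ref{test} and \ref{bass} with $\mu_i=b$ show that some $r$-connected $P$-algebra has no categorically minimal model, whereas every $I$-algebra has one.
\end{example}

\end{document}
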